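\documentclass{amsart}

\usepackage{enumerate}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\spt}{spt}

\title{Generic mean curvature flow with obstacles via relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Laux and Takasao that almost every level set of the viscosity solution to mean curvature flow with obstacles is a BV solution.
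We add to the vanishing-viscosity approximation a linear term that pulls it towards the viscosity solution.
By convexity, the energy dissipation inequality then forces the energies to converge.
This replaces the $L^1$-estimate for the mean curvature and the compensated compactness argument, and it applies to all Lipschitz initial data.

\medskip

\noindent\textbf{Mathematics Subject Classification (MSC2020)}: 53E10 (Primary); 35K65; 35D30; 35D40.
\end{abstract}

\maketitle

\section{Introduction and main results}

In the obstacle problem for mean curvature flow, a surface decreases its area as fast as it can without entering certain prescribed regions.
Past singularities, this motion can be described by the viscosity solution of a level set equation, or by a distributional formulation for sets of finite perimeter.
Laux and Takasao~\cite{LT} showed that almost every level set of the former satisfies the latter.
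The purpose of this paper is to give a short, self-contained proof of their theorem.

The obstacle problem has been approached by implicit time discretization by Almeida, Chambolle, and Novaga~\cite{ACN}, by classical solutions by Mercier and Novaga~\cite{MN}, and by the Allen--Cahn equation by Takasao~\cite{Tak}.
Mercier~\cite{Mer} proved existence and uniqueness of viscosity solutions.
Without obstacles, Evans and Spruck~\cite{ES4} showed that generic level sets are Brakke flows, and Ullrich and Laux~\cite{UL} showed that they are BV solutions in the sense of Luckhaus and Sturzenhecker~\cite{LS}; see~\cite{LU} for a converse and~\cite{KLT} for flows with rough weights.
The main difficulty is to exclude a loss of area in the limit of an approximation.
In~\cite{ES4,UL,LT} this is done by an $L^1(dx)$-estimate for the approximate mean curvature, followed by compensated compactness.
Another route, for non-fattening flows without obstacles, is Ilmanen's elliptic regularization with a restarting procedure~\cite{Ilm}, recently extended to anisotropic flows by Antonini, De Rosa, Morini, and Stuvard~\cite{ADMS}.
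We use neither method.

As in~\cite{LT}, let $\Omega=\mathbb{T}^d$. Throughout, we assume
\begin{equation}\label{eq:data}
\phi,\psi\in C^1(\Omega),\qquad g\colon\Omega\to\R \text{ is Lipschitz},\qquad \phi<\psi,\qquad \phi\le g\le\psi,
\end{equation}
and $K$ denotes a common Lipschitz constant of $g,\phi,\psi$.
We are given the viscosity solution $u$, in the sense of Definition~\ref{def:visc}, of
\begin{equation}\label{eq:levelset}
\phi\le u\le\psi,\qquad
\partial_t u-|\nabla u|\divergence\frac{\nabla u}{|\nabla u|}\
\begin{cases}\le0&\text{on }\{u>\phi\},\\ \ge0&\text{on }\{u<\psi\},\end{cases}
\qquad u(\cdot,0)=g.
\end{equation}

Write $|p|_\varepsilon=\sqrt{\varepsilon^2+|p|^2}$, and consider the convex energy and its first variation
\[
E_\varepsilon(v)=\int_\Omega|\nabla v|_\varepsilon+W_\varepsilon(x,v)\,dx,
\qquad
\delta E_\varepsilon(v)=-\divergence\frac{\nabla v}{|\nabla v|_\varepsilon}+\partial_sW_\varepsilon(x,v).
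\]
Here $W_\varepsilon(x,s)\geq0$ is a penalty for the constraint, specified in Section~\ref{sec:def}.
Since $u$ is given, an approximation of $u$ may depend on $u$ itself.
Let $g_\varepsilon$ and $h_\varepsilon$ be mollifications of $g$ and $u$. For $\lambda\ge0$ we solve
\begin{equation}\label{eq:approx}
\partial_t v+\lambda(v-h_\varepsilon)=-|\nabla v|_\varepsilon\,\delta E_\varepsilon(v),\qquad v(\cdot,0)=g_\varepsilon.
\end{equation}
For $\lambda=0$ this is the approximation of Evans and Spruck~\cite{ES1}, penalized in the manner of~\cite{Mer,LT}.
The relaxation term $\lambda(v-h_\varepsilon)$ has the good sign in the maximum principle, so it does not change the limit.

\begin{theorem}[Approximation of the viscosity solution]\label{thm:approx}
Assume~\eqref{eq:data}. For $\varepsilon\in(0,1)$ and $\lambda\ge0$, problem~\eqref{eq:approx} has a smooth solution $u_{\varepsilon,\lambda}$ on $\Omega\times[0,\infty)$, and $|\nabla u_{\varepsilon,\lambda}|\le K$.
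For each fixed $\lambda$, we have $u_{\varepsilon,\lambda}\to u$ locally uniformly as $\varepsilon\to0$.
\end{theorem}

The elementary proof is in Appendix~\ref{sec:appendix}. The main result is the following.

\begin{theorem}[Generic level sets are BV solutions]\label{thm:main}
Assume~\eqref{eq:data}, and suppose that a.e.\ $\gamma\in[\min g,\max g]$ is a regular value of both $\phi$ and $\psi$.
Then for a.e.\ $\gamma\in\R$ the sets $U_t^\gamma=\{u(\cdot,t)>\gamma\}$ form a BV solution, in the sense of Definition~\ref{def:BV}, with obstacles $\Phi=\{\phi>\gamma\}$ and $\Psi=\{\psi<\gamma\}$.
\end{theorem}

This contains~\cite[Theorem 1.2]{LT}; see Remark~\ref{rem:compare}.
The idea of the proof is that, by convexity, solutions of~\eqref{eq:approx} satisfy
\begin{equation}\label{eq:key}
\frac{d}{dt}E_\varepsilon(v)+\int_\Omega(\delta E_\varepsilon(v))^2|\nabla v|_\varepsilon\,dx
+\lambda\big(E_\varepsilon(v)-E_\varepsilon(h_\varepsilon)\big)\le0.
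\end{equation}
Hence the time integral of $E_\varepsilon(v)$ exceeds that of $E_\varepsilon(h_\varepsilon)$ by at most $E_\varepsilon(g_\varepsilon)/\lambda$.
As $h_\varepsilon$ is a mollification of $u$, no area is lost if we send first $\varepsilon\to0$ and then $\lambda\to\infty$.
A second simplification concerns the passage to single level sets.
We work with vector fields that point \emph{strictly} out of the obstacles, a condition that is open with respect to both the field and the level.
Apart from basic analysis, we quote only the coarea formula and the classical solvability of quasilinear parabolic equations. Both are stated in Section~\ref{sec:def}.

Terms like $\lambda(v-h_\varepsilon)$ are known as nudging in data assimilation~\cite{AOT}, and penalizing the distance to a given solution is a familiar device in optimal control~\cite{Bar}.
We are not aware of an earlier use of such a term to obtain convergence of area.
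The other ingredients are adapted from earlier work.
The use of the convexity of $E_\varepsilon$, the test fields in Lemma~\ref{lem:motion}, and the treatment of the penalty there come from~\cite{LT}.
Corollary~\ref{cor:normals} is the usual Reshetnyak-type argument, cf.~\cite{LS,AFP}.
Separating the level sets by relabeling is taken from~\cite{ES4,UL}.
The direct comparison of $u$ with its approximation in the appendix is in the spirit of Deckelnick~\cite{Dec} and Mitake~\cite{Mit}.

\section{Main definitions and notation}\label{sec:def}

We identify functions on $\Omega$ with periodic functions on $\R^d$, so that $|\Omega|=1$. The perimeter of a set $U\subset\Omega$ is denoted by $P(U)$, and its reduced boundary by $\partial^*U$.
We first recall the solution concept of~\cite[Definition 2.1]{LT}.

\begin{definition}[BV solution]\label{def:BV}
Let $\Phi,\Psi\subset\Omega$ be disjoint open sets with $C^1$ boundaries and outer unit normals $\nu_\Phi,\nu_\Psi$.
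A measurable family $(U_t)_{t\geq0}$ of sets of finite perimeter, with outer unit normals $\nu$, is a \emph{BV solution} with obstacles $\Phi,\Psi$ and initial condition $U_0$ if it has the following properties.
\begin{enumerate}[(i)]
\item \emph{Constraints.} $\Phi\subset U_t\subset\Psi^c$ for a.e.\ $t>0$.
\item \emph{Velocity.} $P(U_0)$ and $\operatorname{ess\,sup}_{t>0}P(U_t)$ are finite, and there is a measurable function $V$ with $\int_0^\infty\int_{\partial^*U_t}V^2\,d\Hd dt<\infty$ such that, for all $\zeta\in C_c^1(\Omega\times[0,\infty))$,
\begin{equation}\label{eq:BVvel}
\int_0^\infty\!\int_{U_t}\partial_t\zeta\,dx\,dt+\int_{U_0}\zeta(\cdot,0)\,dx=-\int_0^\infty\!\int_{\partial^*U_t}\zeta V\,d\Hd dt.
\end{equation}
\item \emph{Energy dissipation.} For a.e.\ $T>0$,
\begin{equation}\label{eq:BVdiss}
P(U_T)+\int_0^T\!\int_{\partial^*U_t}V^2\,d\Hd dt\le P(U_0).
\end{equation}
\item \emph{Motion law.} Let $M=\bigcup_t\partial^*U_t\times\{t\}$. Call $X\in C^1(\Omega\times[0,\infty);\R^d)$ \emph{admissible} if $X\cdot\nu_\Phi\ge0$ on $\overline M\cap(\partial\Phi\times[0,\infty))$ and $X\cdot\nu_\Psi\ge0$ on $\overline M\cap(\partial\Psi\times[0,\infty))$. For all admissible $X$,
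\begin{equation}\label{eq:BVmotion}
\int_0^\infty\!\int_{\partial^*U_t}\big\{(I-\nu\otimes\nu):\nabla X+V\nu\cdot X\big\}\,d\Hd dt\ge0.
\end{equation}
\end{enumerate}
\end{definition}

\begin{remark}[Comparison with~\cite{LT}]\label{rem:compare}
\leavevmode
\begin{enumerate}[(i)]
\item Well-prepared data in the sense of~\cite[Definition 2.2]{LT} satisfy~\eqref{eq:data}. In addition, $g\in C^2(\Omega)$ and, for some $L,\ell>0$, we have $|g|\le L$, while $\phi$ and $\psi$ have finitely many critical points in $\{\phi\ge-L-\ell\}$ and $\{\psi\le L+\ell\}$, respectively. Thus there are only finitely many critical values in $[\min g,\max g]$, and Theorem~\ref{thm:main} applies.
\item In~\cite[Theorem 1.2]{LT} the second obstacle is printed as $\{\psi>\gamma\}$. The set $\{\psi<\gamma\}$ is meant, since $\Psi$ has to be disjoint from $\Phi$ and the proof there uses $\nu_\Psi=\nabla\psi/|\nabla\psi|$.
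\item For $\gamma\notin[\min g,\max g]$ the obstacles need not be $C^1$, here or in~\cite{LT}. This plays no role: for such levels the perimeters vanish, and~\eqref{eq:BVmotion} holds for every $X$.
\item The $L^1$-estimate~\cite[Theorem 3.1]{LT} assumes $\sup_\varepsilon\int_\Omega|\delta E_\varepsilon(g)|\,dx<\infty$, which does not follow from well-preparedness. For instance, let $g=g(x_1)$ be smooth with $g'$ changing sign infinitely often, and let $-\phi=\psi$ be a large constant. The integral is then the total variation of $g'/|g'|_\varepsilon$, which diverges as $\varepsilon\to0$. Our proof needs no such assumption.
\end{enumerate}
\end{remark}

We now specify the approximation. For $\varepsilon\in(0,1)$, let $g_\varepsilon,\phi_\varepsilon,\psi_\varepsilon$ be the convolutions of $g,\phi,\psi$ with a standard nonnegative mollifier at scale $\varepsilon$. These functions are $K$-Lipschitz.
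Extend $u$ by $g$ to negative times, and let $h_\varepsilon$ be its convolution with the same kernel in space and a standard mollifier at scale $\varepsilon$ in time. Then $h_\varepsilon\to u$ locally uniformly, and
\begin{equation}\label{eq:order}
\phi_\varepsilon\le g_\varepsilon\le\psi_\varepsilon,\qquad\phi_\varepsilon\le h_\varepsilon\le\psi_\varepsilon.
\end{equation}
Choose a smooth convex function $\beta_\varepsilon\colon\R\to[0,\infty)$ that vanishes on $(-\infty,0]$ and satisfies
\begin{equation}\label{eq:beta}
\varepsilon\beta_\varepsilon'(\varepsilon)>d\,\big(\|\nabla^2\phi_\varepsilon\|_\infty+\|\nabla^2\psi_\varepsilon\|_\infty\big),
\end{equation}
and set
\[
W_\varepsilon(x,s)=\beta_\varepsilon(\phi_\varepsilon(x)-s)+\beta_\varepsilon(s-\psi_\varepsilon(x)).
\]

Finally, we state the two classical results that we use.

\smallskip
\emph{Parabolic solvability} (\cite[Chapter VI]{LSU}, \cite[Chapters VIII and XII]{Lie}).
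Let $a$ be a smooth map from $\R^d$ to the symmetric positive definite matrices, and let $b$ be smooth on $\Omega\times[0,\infty)\times\R\times\R^d$.
For smooth initial data, the equation $\partial_tv=a(\nabla v):\nabla^2v+b(x,t,v,\nabla v)$ has a unique smooth solution on a maximal domain $\Omega\times[0,T^*)$. If $v$ and $\nabla v$ are bounded there, then $T^*=\infty$.

\smallskip
\emph{Coarea formula} (\cite[Theorems 3.40 and 3.59]{AFP}).
Let $w\colon\Omega\to\R$ be Lipschitz. For a.e.\ $\gamma$, the set $\{w>\gamma\}$ has finite perimeter, and its outer unit normal is $-\nabla w/|\nabla w|$ at $\Hd$-a.e.\ point of its reduced boundary. For all Borel functions $f\ge0$,
\[
\int_\Omega f|\nabla w|\,dx=\int_\R\int_{\partial^*\{w>\gamma\}}f\,d\Hd d\gamma.
\]

\section{Estimates, convergence of the energies}\label{sec:est}

Fix $T>0$ and put $Q=\Omega\times[0,T]$. In this section and in Lemmas~\ref{lem:vel} and~\ref{lem:motion} we only assume~\eqref{eq:data}.
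By Theorem~\ref{thm:approx}, $u(\cdot,t)$ is $K$-Lipschitz for every $t$.

\subsection{The energy estimate with the relaxation term}

Given a sequence $\varepsilon_k\to0$, we abbreviate the index $\varepsilon_k$ by $k$ in $E_k,h_k,\phi_k,\psi_k,\beta_k$, and we write
\[
u_k=u_{\varepsilon_k,k},\qquad m_k=|\nabla u_k|_{\varepsilon_k},\qquad\nu_k=-\frac{\nabla u_k}{m_k},\qquad V_k=-\delta E_k(u_k),\qquad W_k=W_{\varepsilon_k}(\cdot,u_k).
\]
With this notation,~\eqref{eq:approx} reads
\begin{equation}\label{eq:approxk}
\partial_tu_k+k(u_k-h_k)=V_km_k.
\end{equation}
The following theorem is the heart of the proof.

\begin{theorem}\label{thm:energy}
There is a sequence $\varepsilon_k\to0$ such that $u_k\to u$ and $k(u_k-h_k)\to0$ uniformly on $Q$, and
\begin{gather}
\lim_{k\to\infty}\int_Qm_k+W_k\,dx\,dt=\int_Q|\nabla u|\,dx\,dt,\label{eq:energyconv}\\
\int_\Omega|\nabla u(\cdot,T)|\,dx+\limsup_{k\to\infty}\int_QV_k^2m_k\,dx\,dt\le\int_\Omega|\nabla g|\,dx.\label{eq:dissk}
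\end{gather}
\end{theorem}

\begin{proof}
For $v=u_{\varepsilon,\lambda}$, equation~\eqref{eq:approx} gives
\[
\frac d{dt}E_\varepsilon(v)=\int_\Omega\delta E_\varepsilon(v)\,\partial_tv\,dx
=-\int_\Omega(\delta E_\varepsilon(v))^2|\nabla v|_\varepsilon\,dx+\lambda\int_\Omega\delta E_\varepsilon(v)(h_\varepsilon-v)\,dx.
\]
As $E_\varepsilon$ is convex, the last integral is at most $E_\varepsilon(h_\varepsilon)-E_\varepsilon(v)$. This proves~\eqref{eq:key}.

By~\eqref{eq:order}, the penalty vanishes at $g_\varepsilon$ and $h_\varepsilon$. Hence $E_\varepsilon(g_\varepsilon)\le\varepsilon+\int_\Omega|\nabla g|\,dx$ and, for each fixed $\lambda$,
\begin{equation}\label{eq:lsc}
\lim_{\varepsilon\to0}\int_0^TE_\varepsilon(h_\varepsilon)\,dt=\int_Q|\nabla u|\,dx\,dt\le\liminf_{\varepsilon\to0}\int_0^TE_\varepsilon(u_{\varepsilon,\lambda})\,dt.
\end{equation}
The equality holds because $\nabla h_\varepsilon\to\nabla u$ in $L^1(Q)$. The inequality follows from Theorem~\ref{thm:approx} and the lower semicontinuity of the total variation.
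For $\lambda=k$ we may therefore choose $\varepsilon_k<1/k$ so small that
\[
|u_k-u|+|u_k-h_k|\le k^{-2}\quad\text{on }Q,
\qquad
D_k:=\int_0^TE_k(u_k)-E_k(h_k)\,dt\ge-k^{-2}.
\]
Integrating~\eqref{eq:key} over $[0,T]$ yields
\[
E_k(u_k(\cdot,T))+\int_QV_k^2m_k\,dx\,dt+kD_k\le\frac1k+\int_\Omega|\nabla g|\,dx.
\]
The first two terms are nonnegative, so $D_k\to0$. With the equality in~\eqref{eq:lsc}, this gives~\eqref{eq:energyconv}.
Using instead $kD_k\ge-1/k$ and lower semicontinuity at time $T$, we obtain~\eqref{eq:dissk}.
\end{proof}

\subsection{Convergence of the normals}

From now on we use the sequence of Theorem~\ref{thm:energy}. Let $\nu=-\nabla u/|\nabla u|$ where $\nabla u\ne0$, and $\nu=0$ elsewhere.

\begin{corollary}\label{cor:normals}
We have $m_k\rightharpoonup|\nabla u|$ weakly-$*$ in $L^\infty(Q)$, and
\[
\int_Q|\nu_k-\nu|^2m_k+W_k\,dx\,dt\to0.
\]
\end{corollary}

\begin{proof}
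Since $|\nu_k|,|\nu|\le1$, we have
\[
e_k:=m_k+\nu\cdot\nabla u_k=(1-\nu\cdot\nu_k)m_k\ge\tfrac12|\nu_k-\nu|^2m_k.
\]
The gradients $\nabla u_k$ are uniformly bounded and $u_k\to u$. Thus $\nu\cdot\nabla u_k\rightharpoonup\nu\cdot\nabla u=-|\nabla u|$ weakly-$*$ in $L^\infty(Q)$.
By~\eqref{eq:energyconv}, the nonnegative functions $e_k$ and $W_k$ therefore tend to zero in $L^1(Q)$. Both claims follow.
\end{proof}

\section{The evolution law for generic level sets}\label{sec:law}

We first derive the evolution law integrated over the levels.

\begin{lemma}\label{lem:vel}
We have $\partial_tu\in L^2(Q)$ and $V_km_k\rightharpoonup\partial_tu$ weakly in $L^2(Q)$.
Let $V=\partial_tu/|\nabla u|$ where $\nabla u\neq0$, and $V=0$ elsewhere. Then $\partial_tu=V|\nabla u|$ a.e., and
\begin{equation}\label{eq:diss}
\int_\Omega|\nabla u(\cdot,T)|\,dx+\int_QV^2|\nabla u|\,dx\,dt\le\int_\Omega|\nabla g|\,dx.
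\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:dissk} and $m_k\le K+1$, the sequence $V_km_k$ is bounded in $L^2(Q)$. By~\eqref{eq:approxk} and Theorem~\ref{thm:energy}, it converges to $\partial_tu$ in the sense of distributions. This proves the first statement.
For $f\in L^\infty(Q)$, Corollary~\ref{cor:normals} now gives
\[
\int_Q2f\partial_tu-f^2|\nabla u|\,dx\,dt=\lim_{k\to\infty}\int_Q(2fV_k-f^2)m_k\,dx\,dt\le\limsup_{k\to\infty}\int_QV_k^2m_k\,dx\,dt.
\]
Taking $f=n\operatorname{sgn}(\partial_tu)\mathbf 1_{\{\nabla u=0\}}$ and $n\to\infty$ shows that $\partial_tu=0$ a.e.\ on $\{\nabla u=0\}$.
Taking $f=V\mathbf 1_{\{|V|\le n\}}$ and $n\to\infty$, we deduce~\eqref{eq:diss} from~\eqref{eq:dissk}.
\end{proof}

We call $X\in C^1(Q;\R^d)$ \emph{strictly admissible at the level $\gamma$} if, in $Q$,
\begin{equation}\label{eq:strict}
X\cdot\nabla\phi<0\quad\text{on }\{u=\phi=\gamma\}
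\qquad\text{and}\qquad
X\cdot\nabla\psi>0\quad\text{on }\{u=\psi=\gamma\}.
\end{equation}
These two sets are compact, so for fixed $\gamma$ the strictly admissible fields form an open subset of $C^1(Q;\R^d)$.
For fixed $X$, the set $J_X$ of levels $\gamma$ satisfying~\eqref{eq:strict} is open as well. Indeed, its complement is the image under $u$ of the compact set
$\{u=\phi,\ X\cdot\nabla\phi\ge0\}\cup\{u=\psi,\ X\cdot\nabla\psi\le0\}$.

\begin{lemma}\label{lem:motion}
For all $X\in C^1(Q;\R^d)$ and all nonnegative $\eta\in C_c^\infty(J_X)$,
\[
\int_Q\eta(u)\big\{(I-\nu\otimes\nu):\nabla X+V\nu\cdot X\big\}|\nabla u|\,dx\,dt\ge0.
\]
\end{lemma}

\begin{proof}
The field $Z=\eta(u)X$ and its spatial gradient are bounded. We multiply the identity $-V_k=\delta E_k(u_k)$ by $Z\cdot\nabla u_k=-m_k\nu_k\cdot Z$ and integrate by parts in space, using
\begin{align*}
\frac{\nabla u_k}{m_k}\cdot\nabla(Z\cdot\nabla u_k)&=m_k\,\nu_k\otimes\nu_k:\nabla Z+Z\cdot\nabla m_k,\\
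\partial_sW_{\varepsilon_k}(\cdot,u_k)\nabla u_k&=\nabla W_k+\beta_k'(u_k-\psi_k)\nabla\psi_k-\beta_k'(\phi_k-u_k)\nabla\phi_k.
\end{align*}
The result is
\begin{equation}\label{eq:variation}
\begin{split}
&\int_Q\big\{(I-\nu_k\otimes\nu_k):\nabla Z+V_k\nu_k\cdot Z\big\}m_k+W_k\divergence Z\,dx\,dt\\
&\qquad=\int_Q\beta_k'(u_k-\psi_k)\,Z\cdot\nabla\psi_k+\beta_k'(\phi_k-u_k)\,(-Z\cdot\nabla\phi_k)\,dx\,dt.
\end{split}
\end{equation}

The right-hand side is nonnegative for large $k$. To see this, note that $Z$ vanishes outside the compact set $S=\{(x,t)\in Q\mid u(x,t)\in\spt\eta\}$.
By~\eqref{eq:strict}, the continuous function $\max\{\psi-u,X\cdot\nabla\psi\}$ is positive on $S$. By uniform convergence, so is $\max\{\psi_k-u_k,X\cdot\nabla\psi_k\}$ for large $k$.
Thus $Z\cdot\nabla\psi_k\ge0$ wherever $\beta_k'(u_k-\psi_k)>0$. The same argument with $\max\{u-\phi,-X\cdot\nabla\phi\}$ handles the second term.

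On the left-hand side, replacing $\nu_k$ by $\nu$ and dropping $W_k$ causes an error of at most
\[
C\int_Q(1+|V_k|)|\nu_k-\nu|m_k+W_k\,dx\,dt.
\]
This tends to zero by the Cauchy--Schwarz inequality,~\eqref{eq:dissk}, and Corollary~\ref{cor:normals}.
Since $m_k\rightharpoonup|\nabla u|$ and $V_km_k\rightharpoonup V|\nabla u|$, we obtain
\[
\int_Q\big\{(I-\nu\otimes\nu):\nabla Z+V\nu\cdot Z\big\}|\nabla u|\,dx\,dt\ge0.
\]
This is the claim, because $\nabla Z=\eta(u)\nabla X+\eta'(u)X\otimes\nabla u$ and $(I-\nu\otimes\nu)\nabla u=0$.
\end{proof}

It remains to separate the levels.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The functions $\nu$ and $V$ are defined in terms of $u$ alone, so they do not depend on $T$. We fix Borel representatives on $\Omega\times[0,\infty)$.
We will apply the coarea formula at each time and then use Fubini's theorem. The required measurability holds because the perimeter of $U_t^\gamma$ in an open set is a countable supremum of Borel functions of $(\gamma,t)$.
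In particular, for a.e.\ $\gamma$ we have $P(U_0^\gamma)<\infty$, and $\nu$ is the outer unit normal of $U_t^\gamma$ for a.e.\ $t$. Note also that $u(\cdot,t)=\gamma$ on $\partial^*U_t^\gamma$.

We check the conditions of Definition~\ref{def:BV}. Condition (i) follows from $\phi\le u\le\psi$.

\smallskip
\emph{Argument for (iii).}
Let $0\le\eta\in C_c^\infty(\R)$ and $F(s)=\int_{-\infty}^s\eta(\gamma)\,d\gamma$. For $\sigma>0$, the map $F_\sigma(s)=F(s)+\sigma s$ is an increasing diffeomorphism of $\R$.
By Lemma~\ref{lem:relabel}, $F_\sigma(u)$ is a viscosity solution for the data $F_\sigma(g),F_\sigma(\phi),F_\sigma(\psi)$, which satisfy~\eqref{eq:data}. By the chain rule, it has the same velocity $V$ as $u$.
We apply~\eqref{eq:diss} to $F_\sigma(u)$, let $\sigma\to0$, and use the coarea formula to get
\[
\int_\R\eta(\gamma)\Big(P(U_T^\gamma)+\int_0^T\!\int_{\partial^*U_t^\gamma}V^2\,d\Hd dt-P(U_0^\gamma)\Big)\,d\gamma\le0.
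\]
Hence, for every $T$, inequality~\eqref{eq:BVdiss} holds for a.e.\ $\gamma$. By Fubini's theorem, for a.e.\ $\gamma$ it holds for a.e.\ $T$. This also gives the bounds required in (ii).
In fact, for a.e.\ $\gamma$ every time slice has finite perimeter. Since $U_T^s\uparrow U_T^\gamma$ as $s\downarrow\gamma$, at each Lebesgue point $\gamma$ of $s\mapsto P(U_0^s)$ we have
\[
P(U_T^\gamma)\le\liminf_{r\downarrow0}\frac1r\int_\gamma^{\gamma+r}P(U_T^s)\,ds\le P(U_0^\gamma)\qquad\text{for all }T>0.
\]

\smallskip
\emph{Argument for (ii).}
With $F$ as above, Lemma~\ref{lem:vel} gives $\partial_tF(u)=\eta(u)V|\nabla u|$. Thus, for $\zeta\in C_c^1(\Omega\times[0,\infty))$,
\[
\int_0^\infty\!\int_\Omega F(u)\partial_t\zeta\,dx\,dt+\int_\Omega F(g)\zeta(\cdot,0)\,dx=-\int_0^\infty\!\int_\Omega\eta(u)\zeta V|\nabla u|\,dx\,dt.
\]
By $F(u)=\int_\R\eta(\gamma)\mathbf 1_{\{u>\gamma\}}\,d\gamma$ and the coarea formula, this is~\eqref{eq:BVvel} integrated against $\eta(\gamma)\,d\gamma$.
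So for each $\zeta$, identity~\eqref{eq:BVvel} holds for a.e.\ $\gamma$.
For each $T\in\mathbb N$, the space of $C^1$ test functions supported in $\Omega\times[0,T]$ is separable, and by (iii) both sides of~\eqref{eq:BVvel} are continuous on it. The exceptional set of levels can therefore be chosen independently of $\zeta$.

\smallskip
\emph{Argument for (iv).}
If $\gamma\notin[\min g,\max g]$, then $P(U_0^\gamma)=0$, and (iii) shows that the integral in~\eqref{eq:BVmotion} vanishes.
For the other levels, fix $T\in\mathbb N$ and put
\[
\Lambda^\gamma(X)=\int_0^T\!\int_{\partial^*U_t^\gamma}\big\{(I-\nu\otimes\nu):\nabla X+V\nu\cdot X\big\}\,d\Hd dt.
\]
By (iii), this is a continuous linear functional on $C^1(Q;\R^d)$ for a.e.\ $\gamma$.
For each $X$, Lemma~\ref{lem:motion} and the coarea formula give $\Lambda^\gamma(X)\ge0$ for a.e.\ $\gamma\in J_X$.
We apply this to a countable dense set of fields. As strict admissibility is an open condition on $X$, we find that for a.e.\ $\gamma$,
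\begin{equation}\label{eq:strictlaw}
\Lambda^\gamma(X)\ge0\quad\text{for all $X$ that are strictly admissible at the level $\gamma$.}
\end{equation}

Fix such a $\gamma$ that is also a regular value of $\phi$ and $\psi$.
Then $\partial\Phi=\{\phi=\gamma\}$ and $\partial\Psi=\{\psi=\gamma\}$ are $C^1$, with $\nu_\Phi=-\nabla\phi/|\nabla\phi|$ and $\nu_\Psi=\nabla\psi/|\nabla\psi|$.
Since $\phi<\psi$, any smooth field $Y$ that is uniformly close enough to $(\gamma-\psi)\nabla\phi+(\gamma-\phi)\nabla\psi$ satisfies~\eqref{eq:strict}.

Let $X$ be admissible and $\sigma>0$. The points of $Q$ at which $X+\sigma Y$ violates~\eqref{eq:strict} form a compact set $B$, and $B\cap\overline M=\emptyset$ because $X$ is admissible.
Choose a smooth function $0\le\chi\le1$ with $\chi=1$ near $\overline M\cap Q$ and $\chi=0$ on $B$. The field
\[
\chi\,(X+\sigma Y)+(1-\chi)\,Y
\]
is strictly admissible: it equals $Y$ on $B$, and elsewhere it is a convex combination of two vectors satisfying~\eqref{eq:strict}.
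It coincides with $X+\sigma Y$ near $\overline M\cap Q$, so~\eqref{eq:strictlaw} gives $\Lambda^\gamma(X+\sigma Y)\ge0$. Letting $\sigma\to0$, we get $\Lambda^\gamma(X)\ge0$.

For a.e.\ $\gamma\in[\min g,\max g]$, this holds for all $T\in\mathbb N$ and all admissible $X$.
If $X$ is admissible, so is $\theta(t)X$ for every smooth $\theta\ge0$. Hence the inner integral in~\eqref{eq:BVmotion} is nonnegative for a.e.\ $t$, and~\eqref{eq:BVmotion} follows.
\end{proof}

\section{Appendix}\label{sec:appendix}

Here we prove Theorem~\ref{thm:approx} and the relabeling property directly from the definition of viscosity solutions, which is that of~\cite[Definitions 5.1--5.3]{LT}.

\begin{definition}\label{def:visc}
A bounded continuous function $u$ on $\Omega\times[0,\infty)$ with $\phi\le u\le\psi$ and $u(\cdot,0)=g$ is a \emph{viscosity solution} of~\eqref{eq:levelset} if the following holds for all smooth $\eta$ and all $(x,t)\in\R^d\times(0,\infty)$.
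\begin{enumerate}[(i)]
\item If $u-\eta$ has a local minimum at $(x,t)$ and $u(x,t)<\psi(x)$, then $\partial_t\eta\ge(I-\xi\otimes\xi):\nabla^2\eta$ at $(x,t)$.
\item If $u-\eta$ has a local maximum at $(x,t)$ and $u(x,t)>\phi(x)$, then $\partial_t\eta\le(I-\xi\otimes\xi):\nabla^2\eta$ at $(x,t)$.
\end{enumerate}
Here $\xi=\nabla\eta/|\nabla\eta|$ if $\nabla\eta(x,t)\ne0$. Otherwise the inequality is required for some $\xi$ with $|\xi|\le1$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
It is enough to prove the theorem under the assumption that
\begin{equation}\label{eq:either}
\lambda=0\qquad\text{or}\qquad u(\cdot,t)\text{ is $K$-Lipschitz for all }t.
\end{equation}
Indeed, the theorem for $\lambda=0$ implies the second alternative. Under that alternative, $h_\varepsilon(\cdot,t)$ is $K$-Lipschitz as well.
With $a_\varepsilon(p)=I-p\otimes p/|p|_\varepsilon^2$, so that $0<a_\varepsilon\le I$, equation~\eqref{eq:approx} reads
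\begin{equation}\label{eq:nondiv}
\partial_tv+\lambda(v-h_\varepsilon)=a_\varepsilon(\nabla v):\nabla^2v+|\nabla v|_\varepsilon\big(\beta_\varepsilon'(\phi_\varepsilon-v)-\beta_\varepsilon'(v-\psi_\varepsilon)\big).
\end{equation}
Let $v$ be its smooth solution on the maximal time interval $[0,T^*)$.

\smallskip
\emph{Step 1: We have $\phi_\varepsilon-\varepsilon<v<\psi_\varepsilon+\varepsilon$.}
This holds at $t=0$. At a first point where $v=\psi_\varepsilon+\varepsilon$, we would have $\partial_tv\ge0$, $\nabla^2v\le\nabla^2\psi_\varepsilon$, and $v>h_\varepsilon\ge\phi_\varepsilon$.
Then~\eqref{eq:nondiv} would give $0\le d\|\nabla^2\psi_\varepsilon\|_\infty-\varepsilon\beta_\varepsilon'(\varepsilon)$, contradicting~\eqref{eq:beta}. The lower bound is symmetric.

\smallskip
\emph{Step 2: We have $|\nabla v|\le K$ and $T^*=\infty$.}
Let $z\in\R^d$, $\alpha>0$, and $T<T^*$. Suppose that
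\[
v(x+z,t)-v(x,t)-K|z|-\alpha t
\]
has a positive maximum over $\Omega\times[0,T]$, attained at $(x,t)$. Then $t>0$, since $g_\varepsilon$ is $K$-Lipschitz.
At this time, $\nabla v(x+z)=\nabla v(x)$ and $\nabla^2v(x+z)\le\nabla^2v(x)$.
Moreover, since $v(x+z)-v(x)>K|z|$, each of $v-\phi_\varepsilon$, $v-\psi_\varepsilon$, and $\lambda(v-h_\varepsilon)$ is at least as large at $x+z$ as at $x$.
As $\beta_\varepsilon'$ is nondecreasing,~\eqref{eq:nondiv} gives the contradiction $\alpha\le\partial_tv(x+z,t)-\partial_tv(x,t)\le0$.
Letting $\alpha\to0$ proves the gradient bound. Together with Step 1, it implies $T^*=\infty$.

\smallskip
\emph{Step 3: Convergence.}
Fix $\alpha>0$, and choose $A>0$ such that $K|z|\le\alpha+A|z|^4$ for all $z$. We claim that, for small $\varepsilon$,
\[
\Theta(x,y,t):=v(x,t)-u(y,t)-A|x-y|^4-\alpha t\le2\alpha\qquad\text{on }\R^d\times\R^d\times[0,\infty).
\]
The claim gives $v-u\le\alpha(2+t)$. Replacing $(u,v,g,\phi,\psi)$ by $(-u,-v,-g,-\psi,-\phi)$ gives the same bound for $u-v$, and the theorem follows.

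By periodicity and boundedness, $\Theta$ attains its maximum at some point $(x,y,t)$. Suppose that this maximum exceeds $2\alpha$, and put $z=x-y$. Then
\begin{equation}\label{eq:gap}
v(x,t)>u(y,t)+K|z|+\alpha,
\end{equation}
and $t\le T_\alpha:=(\max\psi-\min\phi+1)/\alpha$ by Step 1.
Let $\varepsilon<\alpha/2$ be so small that $g_\varepsilon,\phi_\varepsilon,\psi_\varepsilon,h_\varepsilon$ differ from $g,\phi,\psi,u$ by at most $\alpha/2$ on $\Omega\times[0,T_\alpha]$.
Then~\eqref{eq:gap} and the Lipschitz bounds on $g,\phi,\psi$ imply
\[
t>0,\qquad v(x,t)>\phi_\varepsilon(x),\qquad u(y,t)<\psi(y),
\]
where the last inequality uses Step 1. In the same way,~\eqref{eq:either} implies $\lambda(v-h_\varepsilon)(x,t)\ge0$.
Therefore Definition~\ref{def:visc}(i) applies at $(y,t)$. At $(x,t)$, equation~\eqref{eq:nondiv} and the maximality of $\Theta$ in its first variable give
\begin{equation}\label{eq:atmax}
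\partial_tv\le a_\varepsilon(\nabla v):\nabla^2v,\qquad\nabla v=4A|z|^2z,\qquad\nabla^2v\le12A|z|^2I.
\end{equation}

If $z=0$, then $\partial_tv(x,t)\le0$ by~\eqref{eq:atmax}.
Let $\eta(y',t')=v(x,t')-A|x-y'|^4-\alpha t'$. Then $u-\eta$ has a minimum at $(y,t)$, where $\nabla^2\eta=0$. Hence $\partial_tv(x,t)-\alpha\ge0$, a contradiction.

If $z\ne0$, let $\eta(y',t')=v(y'+z,t')-\alpha t'$. Again $u-\eta$ has a minimum at $(y,t)$. With $\xi=z/|z|$, we obtain $\partial_tv-\alpha\ge(I-\xi\otimes\xi):\nabla^2v$ at $(x,t)$.
Combining this with~\eqref{eq:atmax} yields
\[
\alpha\le\frac{\varepsilon^2}{\varepsilon^2+|\nabla v|^2}\,\xi\cdot\nabla^2v\,\xi
\le\frac{12A|z|^2\varepsilon^2}{\varepsilon^2+16A^2|z|^6}\le12A^{1/3}\varepsilon^{2/3},
\]
where we used $r+s\ge r^{2/3}s^{1/3}$ for $r,s\geq0$. This is false for small $\varepsilon$, which proves the claim.
\end{proof}

Since $u_{\varepsilon,0}$ does not depend on $u$, this proof also shows that the viscosity solution is unique.

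\begin{lemma}[Relabeling]\label{lem:relabel}
Let $F$ be a smooth increasing diffeomorphism of $\R$. Then $F(u)$ is a viscosity solution for the data $F(g),F(\phi),F(\psi)$.
\end{lemma}

\begin{proof}
The constraints and the contact sets are unchanged. Suppose that $F(u)-\eta$ has a local minimum or maximum at $(x,t)$. We may assume that its value there is zero.
With $G=F^{-1}$, the function $u-G(\eta)$ has an extremum of the same kind at $(x,t)$, and
\[
\partial_tG(\eta)=G'(\eta)\partial_t\eta,\qquad\nabla G(\eta)=G'(\eta)\nabla\eta,\qquad\nabla^2G(\eta)=G'(\eta)\nabla^2\eta+G''(\eta)\nabla\eta\otimes\nabla\eta.
\]
Since $G'>0$ and $(I-\xi\otimes\xi)\nabla\eta=0$ at $(x,t)$, the inequality in Definition~\ref{def:visc} for $G(\eta)$ implies the one for~$\eta$.
\end{proof}

\end{document}
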